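\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{notation}[lem]{Notation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Dis}{Dis}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\gnu}{gnu}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The classification of left non-degenerate idempotent set-theoretic solutions of the Yang--Baxter equation}
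\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16T25, 20N02; Secondary: 05A15, 20M10}
\keywords{Yang--Baxter equation, set-theoretic solution, idempotent, twisted Ward left quasigroup, enumeration.}

\begin{document}

\begin{abstract}
Left non-degenerate idempotent set-theoretic solutions of the Yang--Baxter equation, of arbitrary cardinality, are
classified up to isomorphism in terms of groups. Every such solution is given by one explicit formula involving a group,
an injective endomorphism, a family of transversals for its image and an arbitrary family of group elements.
A finite solution amounts to a finite-by-(infinite cyclic) graded group and a permutation whose points are labelled,
without any constraint, by elements of degree one. It follows that a set with $n$ elements carries exactly
$n!\sum_{d\mid n}\gnu(d)\,d^{n/d-1}$ such solutions, where $\gnu(d)$ is the number of groups of order $d$. The number of
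isomorphism classes is determined both exactly and asymptotically. It is also shown that the known description of the
finite solutions by simple semigroups can fail for infinite sets, and a question of Stanovsk\'y and Vojt\v{e}chovsk\'y
is answered in the negative.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

The Yang--Baxter equation, which goes back to work of Yang \cite{Ya} and Baxter \cite{Ba} in statistical physics, asks
for linear operators on the tensor square of a vector space that satisfy the braid relation. Drinfeld \cite{Dr} proposed
to study the operators that are induced by maps of sets. Thus a set-theoretic solution, or briefly a solution, is a pair
$(X,r)$ consisting of a non-empty set $X$ and a map $r\colon X\times X\to X\times X$ with
\[(r\times{\id})({\id}\times r)(r\times{\id})=({\id}\times r)(r\times{\id})({\id}\times r).\]
It is customary to write \[r(x,y)=(\lambda_x(y),\rho_y(x)).\] One calls $(X,r)$ left non-degenerate if every $\lambda_x$
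is a permutation of $X$, involutive if $r^2=\id$, and idempotent if $r^2=r$.

Following the papers of Etingof, Schedler and Soloviev \cite{ESS} and of Gateva-Ivanova and Van den Bergh \cite{GVdB},
most attention has gone to bijective solutions. These are studied through braces \cite{Ru} and skew braces \cite{GV},
and YB-semitrusses \cite{CJVV} play the same role for arbitrary left non-degenerate solutions. Idempotent solutions were
brought forward by Lebed \cite{Le} as a tool in the cohomology of monoids. Without a non-degeneracy assumption they form a
very large class: each monoid gives the idempotent solution $(x,y)\mapsto(xy,1)$, and Militaru \cite{Mi} showed that the
classification of idempotent solutions contains that of partially ordered sets.

Stanovsk\'y and Vojt\v{e}chovsk\'y \cite{SV} identified the left non-degenerate idempotent solutions with the twisted Ward
left quasigroups. They classified those that are latin, by groups and conjugacy classes of automorphisms, and those of
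prime cardinality, and they enumerated small orders by computer. They also proved that the kernel of the squaring map is a
congruence in the finite case, and left open whether this is so in the infinite case.

The closest earlier result is due to Colazzo, Jespers, Kubat, Van Antwerpen and Verwimp \cite[Theorem~3.10]{CJKVV}.
It says that a \emph{finite} left non-degenerate idempotent solution has the form
\begin{equation}\label{old}
    r(x,y)=(x\cdot\varphi_x(y),\,q(x\cdot\varphi_x(y))),
\end{equation}
where $(X,\cdot)$ is a left cancellative simple semigroup, $q$ maps $X$ onto its set of idempotents, and the permutations
$\varphi_x$ and the map $q$ are subject to four functional identities. In that paper the identities are solved when the
image $\Lambda$ of $q$ is a singleton or is all of $X$, and they are simplified when all the $\varphi_x$ coincide. The general
isomorphism problem is not treated. Later, Gateva-Ivanova and Majid \cite{GM} studied the structure algebras of these
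solutions, and Albano, Facchini, Mazzotta and Stefanelli \cite{AFMS} constructed families of left non-degenerate solutions,
including idempotent ones, from right groups.

In this paper we remove both the finiteness assumption and the functional identities, and we solve the isomorphism problem.
We prove that the left non-degenerate idempotent solutions are, up to isomorphism, precisely those defined on a set
$G\times I$ by
\[\lambda_{(g,i)}^{-1}(h,j)=(c_i\,\theta(g^{-1}h)\,b_j,\ \pi(j)).\]
Here $\theta$ is an injective endomorphism of a group $G$, the elements $c_i\in G$ are arbitrary, and the elements $b_j$
form a right transversal for $\theta(G)$ on each fibre of the map $\pi\colon I\to I$ (Theorem~\ref{structure}). All
isomorphisms are found in Theorem~\ref{iso}. These two results resemble the theorems of Rees on completely simple
semigroups. Our method does not use the structure monoid. It rests on the free action of the displacement group, and in
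this it extends an idea of \cite[Section~3]{SV}, where that group is shown to act regularly in the latin case.

In Section~\ref{sec-2} we recall the translation into left quasigroups and collect some facts on graded groups.
In Section~\ref{sec-3} we first prove the two theorems just mentioned. We then characterise the solutions for which
$\theta$ is onto, a class containing all finite solutions, and bring them into the form
\[r((x,i),(y,j))=((xya_j^{-1},\tau(j)),(a_j,j)),\]
where $x$ and $y$ run through the elements of degree one of a graded group, $\tau$ is any permutation and the $a_j$ are any
elements of degree one (Theorems~\ref{graded} and~\ref{gradediso}). This contains the description \eqref{old}, and it leads
to exact counting formulae (Theorem~\ref{count}) and to the asymptotic number of isomorphism classes
(Corollary~\ref{asymptotic}). We end with two infinite examples. The first answers the question from \cite{SV}. The second
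shows that the description \eqref{old} is false without the finiteness assumption.

\section{Preliminaries}\label{sec-2}

Let $X$ be a non-empty set and let $\lambda_x\in\Sym(X)$ for $x\in X$. We write
\[L_x=\lambda_x^{-1},\qquad x*y=L_x(y),\qquad q(x)=x*x,\qquad \Lambda=\Img(q).\]
So $(X,*)$ is a left quasigroup and $q$ is its squaring map, also called the diagonal map. The following lemma is due to
Stanovsk\'y and Vojt\v{e}chovsk\'y. We include a short proof.

\begin{lem}[{see \cite[Theorem 2.4]{SV}}]\label{ward}
    A map $r(x,y)=(\lambda_x(y),\rho_y(x))$ is an idempotent solution if and only if $\rho_y(x)=q(\lambda_x(y))$ and
    \begin{equation}\label{tW}
        L_{x*z}L_x=L_{y*z}L_y
    \end{equation}
    for all $x,y,z\in X$.
    \begin{proof}
        The first coordinate of the equality $r^2=r$ says that $\rho_y(x)=q(\lambda_x(y))$. Conversely, this formula implies
        $r^2=r$, because $r$ then fixes each pair $(z,q(z))$. Assume that it holds. The first coordinate of the braid relation
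        reads $\lambda_x\lambda_y=\lambda_z\lambda_{q(z)}$, where $z=\lambda_x(y)$. After taking inverses this becomes
        $L_{x*z}L_x=L_{z*z}L_z$ for all $x,z\in X$, which is equivalent to \eqref{tW}.

        If \eqref{tW} holds, then the bijection $(x,y,z)\mapsto(x,\lambda_x(y),\lambda_x\lambda_y(z))$ of $X^3$ transforms
        $r\times{\id}$ into $(u,v,w)\mapsto(v,v,w)$ and ${\id}\times r$ into $(u,v,w)\mapsto(u,w,w)$. Both sides of the braid
        relation are thus transformed into $(u,v,w)\mapsto(w,w,w)$.
    \end{proof}
\end{lem}

Hence a left non-degenerate idempotent solution is determined by the operation $*$, and a bijection between two such
solutions is an isomorphism exactly when it preserves $*$. A congruence of $(X,*)$ is an equivalence relation that is
compatible with $*$ and with the left division $(x,y)\mapsto\lambda_x(y)$. We write $x\equiv y$ if $q(x)=q(y)$.
The subgroup generated by a subset $Z$ of a group is denoted $\gr(Z)$, and
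\[\Dis(X,r)=\gr(L_xL_y^{-1}:x,y\in X)\]
is the displacement group (the positive displacement group in the terminology of \cite{SV}).

A right group is the direct product of a group and a non-empty set with the multiplication $ij=j$. Right groups are
precisely the left cancellative simple semigroups that contain an idempotent, see \cite{CP}.

By a \emph{graded group} we mean a group $\Gamma$ with a surjective homomorphism $\deg\colon\Gamma\to\mb{Z}$. We put
$\Gamma_n=\deg^{-1}(n)$. Note that $\Gamma_1$ generates $\Gamma$. An isomorphism is graded if it preserves degrees, and
$\Aut^+(\Gamma)$ is the group of graded automorphisms. For $f\in\Aut^+(\Gamma)$, the number of fixed points of $f$ in
$\Gamma_1$ is denoted $\fix(f)$. Every graded group with $\Gamma_0\cong G$ is isomorphic to some
$G\rtimes_\alpha\gr(t)$, where $\alpha\in\Aut(G)$, $tgt^{-1}=\alpha(g)$ and $\deg t=1$. Let $\mc{E}(d)$ be a set of
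representatives for the graded groups with $|\Gamma_0|=d$, and let $\gnu(d)$ be the number of isomorphism classes of
groups of order $d$.

\begin{lem}\label{mass}
    Let $d$ be a positive integer. Then:
    \begin{enumerate}
        \item $\mc{E}(d)$ is parametrised by the groups $G$ of order $d$ together with a conjugacy class of $\Out(G)$.
        In particular, $|\mc{E}(d)|\le\gnu(d)\,d^{\log_2d}$.
        \item $\sum_{\Gamma\in\mc{E}(d)}|\Aut^+(\Gamma)|^{-1}=\gnu(d)/d$.
        \item if $\Gamma\in\mc{E}(d)$ and ${\id}\ne f\in\Aut^+(\Gamma)$ then $\fix(f)\le d/2$.
    \end{enumerate}
    \begin{proof}
        Fix a group $G$ of order $d$. The graded isomorphisms $G\rtimes_\alpha\gr(t)\to G\rtimes_{\alpha'}\gr(t')$ are given
        by $g\mapsto\beta(g)$ and $t\mapsto ut'$, where $(\beta,u)\in\Aut(G)\times G$ satisfies
        $\beta\alpha\beta^{-1}=\inn(u)\alpha'$. As $G$ is generated by at most $\log_2d$ elements, we have
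        $|\Aut(G)|\le d^{\log_2d}$, and (1) follows.

        For $\Gamma=G\rtimes_\alpha\gr(t)$, each of the $d\,|\Aut(G)|$ pairs $(\beta,u)$ determines exactly one $\alpha'$.
        Hence exactly $d\,|\Aut(G)|/|\Aut^+(\Gamma)|$ automorphisms $\alpha'$ yield a graded group isomorphic to $\Gamma$.
        These numbers add up to $|\Aut(G)|$, so the groups with $\Gamma_0\cong G$ contribute $1/d$ to the sum in (2).

        Finally, if $f\ne\id$ fixes some $t\in\Gamma_1$, then its fixed points in $\Gamma_0$ form a proper subgroup $C$,
        and its fixed points in $\Gamma_1$ form the coset $Ct$.
    \end{proof}
\end{lem}

Let $p(n)$ be the number of partitions of $n$. We write $\nu\vdash n$ for a partition $\nu=(\nu_1,\nu_2,\dotsc)$ of $n$ and
$\len(\nu)$ for its number of parts, and we put
\[P(z)=\sum_{k\ge0}p(k)z^k=\prod_{k\ge1}(1-z^k)^{-1}.\]
Only in Corollary~\ref{asymptotic} shall we need the estimates
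\begin{equation}\label{estimates}
    \log p(n)=O(\sqrt n)\qquad\text{and}\qquad\log\gnu(n)=O((\log n)^3).
\end{equation}
The first follows from the formula of Hardy and Ramanujan \cite{HR}. The second is a weak form of a theorem of Pyber
\cite{Py} (see also \cite{BNV}), which relies on the classification of finite simple groups.

\section{Main results}\label{sec-3}

No finiteness is assumed in this section unless it is stated. We begin by showing that the displacement group acts freely
and that each $L_x$ conjugates it into itself. Its orbits then provide coordinates on $X$ in which the solution can be
written down. For finite solutions, a related observation on fixed points is made in \cite[Remark~3.6]{CJKVV}.

\begin{lem}\label{free}
    Let $(X,r)$ be a left non-degenerate idempotent solution and let $G=\Dis(X,r)$. Then:
    \begin{enumerate}
        \item $L_{g(w)}=L_wg^{-1}$ for all $g\in G$ and $w\in X$.
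        \item $G$ acts freely on $X$.
        \item $L_eGL_e^{-1}\subseteq G$ for all $e\in X$.
    \end{enumerate}
    \begin{proof}
        Let $H$ be the set of all $g\in\Sym(X)$ such that $L_{g(w)}=L_wg^{-1}$ for every $w\in X$. If $g,h\in H$, then
        $L_{gh(w)}=L_wh^{-1}g^{-1}$ and $L_w=L_{g^{-1}(w)}g^{-1}$. So $H$ is a subgroup. Let $g=L_xL_y^{-1}$ and write a given
        $w\in X$ as $y*z$. Then $g(w)=x*z$, and \eqref{tW} says that $L_{g(w)}L_x=L_wL_y$. Thus $g\in H$, which proves (1).

        If $g\in G$ fixes $w$, then $L_w=L_wg^{-1}$ by (1), and so $g=\id$. This proves (2). Again by (1),
        $L_egL_e^{-1}=L_{g^{-1}(e)}L_e^{-1}\in G$, which proves (3).
    \end{proof}
\end{lem}

\begin{notation}\label{datum}
    A \emph{datum} $\mc{D}=(G,\theta,I,\pi,b,c)$ consists of a group $G$, an injective endomorphism $\theta$ of $G$, a
    non-empty set $I$, a map $\pi\colon I\to I$, and two families $(b_i)_{i\in I}$ and $(c_i)_{i\in I}$ in $G$, such that
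    \begin{equation}\label{transversal}
        G=\bigsqcup_{j\in\pi^{-1}(k)}\theta(G)b_j\qquad\text{for every }k\in I.
    \end{equation}
    In other words, $j\mapsto(\theta(G)b_j,\pi(j))$ is a bijection from $I$ to $(\theta(G)\backslash G)\times I$.
    In particular, $\pi$ is onto, and it is bijective if and only if $\theta$ is onto. We call $\mc{D}$ \emph{reduced} if the
    elements $c_i\theta(g)c_j^{-1}$, with $g\in G$ and $i,j\in I$, generate $G$. This is automatic when $\theta$ is onto.

    We denote by $X(\mc{D})$ the set $G\times I$ with the map
    \begin{equation}\label{rgeneral}
        r((g,i),(h,k))=((gw,j),(c_jb_j,k)),
    \end{equation}
    where $(w,j)\in G\times I$ is the unique pair with $c_i^{-1}h=\theta(w)b_j$ and $\pi(j)=k$.
\end{notation}

\begin{thm}\label{structure}
    For each datum $\mc{D}$, the set $X(\mc{D})$ is a left non-degenerate idempotent solution of the Yang--Baxter equation,
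    and its operation $*$ is
    \begin{equation}\label{star}
        (g,i)*(h,j)=(c_i\,\theta(g^{-1}h)\,b_j,\ \pi(j)).
    \end{equation}
    Conversely, every left non-degenerate idempotent solution $(X,r)$, finite or infinite, is isomorphic to $X(\mc{D})$ for
    a reduced datum $\mc{D}$ with $G=\Dis(X,r)$.
    \begin{proof}
        Let $\mc{D}$ be a datum and define $*$ by \eqref{star}. Put $\kappa(h,j)=(\theta(h)b_j,\pi(j))$ and, for $u\in G$,
        put $\mu_u(h,j)=(uh,j)$. By \eqref{transversal} and the injectivity of $\theta$, the map $\kappa$ is bijective.
        Hence so is
        \begin{equation}\label{translations}
            L_{(g,i)}=\mu_{c_i\theta(g)^{-1}}\,\kappa.
        \end{equation}
        For $x=(g,i)$, $z=(h,j)$ and $z'=(h',l)$ we compute
        \[(x*z)*(x*z')=\big(c_{\pi(j)}\,\theta\big(b_j^{-1}\theta(h^{-1}h')b_l\big)\,b_{\pi(l)},\ \pi^2(l)\big).\]
        The result does not depend on $x$, so \eqref{tW} holds. Furthermore,
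        \begin{equation}\label{q}
            q(h,j)=(c_jb_j,\pi(j)),
        \end{equation}
        and $(g,i)*(gw,j)=(h,k)$ for $(w,j)$ as in Notation~\ref{datum}. Therefore the solution given by Lemma~\ref{ward}
        is \eqref{rgeneral}. We also note that, by \eqref{translations},
        \begin{equation}\label{dis}
            L_{(g,i)}L_{(h,j)}^{-1}=\mu_{c_i\theta(g^{-1}h)c_j^{-1}}.
        \end{equation}
        So $\mc{D}$ is reduced if and only if the displacement group of $X(\mc{D})$ equals $\{\mu_u:u\in G\}$.

        For the converse, put $G=\Dis(X,r)$ and fix $e\in X$. By Lemma~\ref{free}(3), $\theta(g)=L_egL_e^{-1}$ defines an
        injective endomorphism of $G$. Choose representatives $e_i$, $i\in I$, of the $G$-orbits. By Lemma~\ref{free}(2), the
        map $(g,i)\mapsto g(e_i)$ is a bijection $G\times I\to X$. Define $c_i,b_i\in G$ and $\pi(i)\in I$ by
        \[c_i=L_{e_i}L_e^{-1}\qquad\text{and}\qquad L_e(e_i)=b_i(e_{\pi(i)}).\]
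        Then $L_e(h(e_j))=(\theta(h)b_j)(e_{\pi(j)})$, and the bijectivity of $L_e$ gives \eqref{transversal}.
        By Lemma~\ref{free}(1),
        \[g(e_i)*h(e_j)=(L_{e_i}g^{-1}h)(e_j)=(c_iL_eg^{-1}h)(e_j)=(c_i\theta(g^{-1}h)b_j)(e_{\pi(j)}),\]
        which is \eqref{star}. In these coordinates $u\in\Dis(X,r)$ acts as $\mu_u$. Hence the datum is reduced.
    \end{proof}
\end{thm}

Next we determine how much of the datum is an invariant of the solution.

\begin{thm}\label{iso}
    Let $\mc{D}=(G,\theta,I,\pi,b,c)$ and $\mc{D}'=(G',\theta',I',\pi',b',c')$ be reduced data. The isomorphisms
    $X(\mc{D})\to X(\mc{D}')$ are precisely the maps
    \[F(g,i)=(\beta(g)u_i,\sigma(i)),\]
    where $\beta\colon G\to G'$ is a group isomorphism, $\sigma\colon I\to I'$ is a bijection with $\sigma\pi=\pi'\sigma$,
    and the elements $u_i\in G'$ are such that, for some $w\in G'$ and all $g\in G$, $i\in I$,
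    \begin{equation}\label{isoconditions}
        \theta'\beta(g)=w^{-1}\beta\theta(g)\,w,\qquad
        c'_{\sigma(i)}=\beta(c_i)\,w\,\theta'(u_i),\qquad
        b'_{\sigma(i)}=\theta'(u_i)^{-1}w^{-1}\beta(b_i)\,u_{\pi(i)}.
    \end{equation}
    \begin{proof}
        An isomorphism $F$ satisfies $FL_xF^{-1}=L_{F(x)}$, so it conjugates one displacement group onto the other. Since the
        data are reduced, \eqref{dis} gives a group isomorphism $\beta\colon G\to G'$ with $F\mu_gF^{-1}=\mu_{\beta(g)}$.
        Writing $F(1,i)=(u_i,\sigma(i))$, we obtain $F(g,i)=(\beta(g)u_i,\sigma(i))$, and $\sigma$ is bijective because $F$ is.

        By \eqref{star}, a bijection of this form preserves $*$ if and only if $\sigma\pi=\pi'\sigma$ and
        \begin{equation}\label{isoequation}
            \beta(c_i)\,\beta\theta(g)\,\beta(b_j)\,u_{\pi(j)}
            =c'_{\sigma(i)}\,\theta'(u_i)^{-1}\,\theta'\beta(g)\,\theta'(u_j)\,b'_{\sigma(j)}
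        \end{equation}
        for all $g\in G$ and $i,j\in I$. For $g=1$ this reads
        \[\beta(c_i)^{-1}c'_{\sigma(i)}\theta'(u_i)^{-1}=\beta(b_j)\,u_{\pi(j)}\,(b'_{\sigma(j)})^{-1}\theta'(u_j)^{-1}.\]
        The left side depends only on $i$ and the right side only on $j$. So the case $g=1$ says that both sides equal a
        constant $w$, that is, the last two equalities of \eqref{isoconditions} hold. Given these, \eqref{isoequation}
        is equivalent to $\beta\theta(g)=w\,\theta'\beta(g)\,w^{-1}$.
    \end{proof}
\end{thm}

\begin{rem}
    By Theorem~\ref{iso}, the group $G$, and the endomorphism $\theta$ up to inner automorphisms, are invariants of the
    solution. All pairs $(G,\theta)$ occur. Indeed, if $I$ is infinite and $|I|\ge|G|$, then there is a bijection
    $I\to(\theta(G)\backslash G)\times I$, and any surjective map $c\colon I\to G$ makes the resulting datum reduced.
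    So groups and their injective endomorphisms cannot be eliminated from the classification.
\end{rem}

When $\theta$ is onto, the auxiliary elements $u_i$ and $w$ can be made to disappear. Let $\Gamma$ be a graded group, $I$ a
non-empty set, $\tau\in\Sym(I)$, and $a\colon I\to\Gamma_1\colon j\mapsto a_j$ an arbitrary map. Denote by
$X(\Gamma,I,\tau,a)$ the set $\Gamma_1\times I$ with the map
\begin{equation}\label{rgraded}
    r((x,i),(y,j))=((xya_j^{-1},\tau(j)),(a_j,j)).
\end{equation}
With $\pi=\tau^{-1}$ we have
\begin{equation}\label{stargraded}
    (x,i)*(y,j)=(x^{-1}ya_{\pi(j)},\pi(j))\qquad\text{and}\qquad q(y,j)=(a_{\pi(j)},\pi(j)).
\end{equation}
Consequently
\[((x,i)*(y,j))*((x,i)*(z,k))=(a_{\pi(j)}^{-1}y^{-1}za_{\pi(k)}a_{\pi^2(k)},\pi^2(k))\]
does not depend on $(x,i)$. By Lemma~\ref{ward}, $X(\Gamma,I,\tau,a)$ is a left non-degenerate idempotent solution.
It satisfies $\Lambda=\{(a_j,j):j\in I\}$.

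\begin{thm}\label{graded}
    Let $(X,r)$ be a left non-degenerate idempotent solution of the Yang--Baxter equation, and let
    $\mc{D}=(G,\theta,I,\pi,b,c)$ be a datum with $(X,r)\cong X(\mc{D})$. The following conditions are equivalent:
    \begin{enumerate}
        \item the restriction of $q$ to $\Lambda$ is injective.
        \item $\theta$ is an automorphism of $G$.
        \item $(X,r)$ is isomorphic to a solution of the form $X(\Gamma,I,\tau,a)$.
        \item $\equiv$ is a congruence of $(X,*)$.
    \end{enumerate}
    They hold if $\Lambda$ is finite, in particular if $X$ is finite, and also if some $\lambda_e$ has finite order.
    \begin{proof}
        We identify $(X,r)$ with $X(\mc{D})$. By \eqref{q}, $q(x)$ depends only on the second coordinate of $x$. As $\pi$ is
        onto, each $i\in I$ is the second coordinate of an element of $\Lambda$. In particular, $q(\Lambda)=\Lambda$.

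        Assume (1) and suppose $\pi(i)=\pi(j)$. Choose $u,v\in\Lambda$ with second coordinates $i$ and $j$. Then $q(u)$ and
        $q(v)$ have the same second coordinate, so $q^2(u)=q^2(v)$. Using (1) twice we get $u=v$, and hence $i=j$. Thus $\pi$ is
        bijective and (2) holds.

        Assume (2), so that $\pi$ is bijective. Let $\Gamma=G\rtimes\gr(t)$, with $t^{-1}gt=\theta(g)$ and $\deg t=1$. Define
        $\tau=\pi^{-1}$ and $a_{\pi(j)}=c_jb_j\,t\,c_{\pi(j)}^{-1}$. The map $F(g,i)=(gtc_i^{-1},i)$ is a bijection
        $G\times I\to\Gamma_1\times I$, and
        \[(gtc_i^{-1})^{-1}(htc_j^{-1})\,a_{\pi(j)}=c_i\theta(g^{-1}h)c_j^{-1}\,a_{\pi(j)}
        =c_i\theta(g^{-1}h)b_j\,t\,c_{\pi(j)}^{-1}.\]
        Comparing \eqref{star} with \eqref{stargraded}, we see that $F$ preserves $*$. So (3) holds.

        Assume (3). By \eqref{stargraded}, two elements are related by $\equiv$ if and only if their second coordinates agree.
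        The operation $*$ and the left division apply $\tau^{-1}$ and $\tau$, respectively, to the second coordinate of their
        right argument. This gives (4).

        Assume (4) and suppose $q^2(x)=q^2(y)$. By \eqref{tW}, $q(x*y)=(y*y)*(y*y)=q^2(y)$. Hence $x*y\equiv x*x$, and left
        division by $x$ yields $y\equiv x$, that is, $q(x)=q(y)$. So (1) holds.

        If $\Lambda$ is finite then (1) follows from $q(\Lambda)=\Lambda$. If $\lambda_e$ has finite order, then so does the
        endomorphism $g\mapsto L_egL_e^{-1}$ in the proof of Theorem~\ref{structure}. Hence (2) holds for the datum
        constructed there, and thus so does (1).
    \end{proof}
\end{thm}

\begin{thm}\label{gradediso}
    The isomorphisms $X(\Gamma,I,\tau,a)\to X(\Gamma',I',\tau',a')$ are precisely the maps $(x,i)\mapsto(f(x),\sigma(i))$,
    where $f\colon\Gamma\to\Gamma'$ is a graded isomorphism and $\sigma\colon I\to I'$ is a bijection with
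    \[\sigma\tau=\tau'\sigma\qquad\text{and}\qquad f(a_j)=a'_{\sigma(j)}\quad\text{for all }j\in I.\]
    The pair $(f,\sigma)$ is uniquely determined by the isomorphism.
    \begin{proof}
        Such maps are isomorphisms by \eqref{rgraded}. Conversely, let $F$ be an isomorphism. We have
        $\lambda_{(x,i)}=\lambda_{(y,j)}$ if and only if $x=y$, and $q(x,i)=q(y,j)$ if and only if $i=j$. Therefore
        $F(x,i)=(f(x),\sigma(i))$ for some bijections $f\colon\Gamma_1\to\Gamma'_1$ and $\sigma\colon I\to I'$.
        From \eqref{rgraded} we read off that $f(a_j)=a'_{\sigma(j)}$, $\sigma\tau=\tau'\sigma$ and
        \begin{equation}\label{heap}
            f(xya_j^{-1})=f(x)f(y)f(a_j)^{-1}.
        \end{equation}
        Fix $j\in I$ and put $t=a_j$ and $t'=f(t)$. Define a bijection $\beta\colon\Gamma_0\to\Gamma'_0$ by
        $f(gt)=\beta(g)t'$, so that $\beta(1)=1$. For $x=gt$ and $y=ht$, equation \eqref{heap} becomes
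        \[\beta(g\,tht^{-1})=\beta(g)\,t'\beta(h)(t')^{-1}.\]
        The case $g=1$ gives $\beta(tht^{-1})=t'\beta(h)(t')^{-1}$, and then the general case shows that $\beta$ is a
        homomorphism. Hence $gt^n\mapsto\beta(g)(t')^n$ is a graded isomorphism extending $f$. The extension is unique because
        $\Gamma_1$ generates $\Gamma$.
    \end{proof}
\end{thm}

For finite $I$, reading the labels $a_j$ along the cycles of $\tau$ turns $(I,\tau,a)$ into a multiset of cyclic words.
So the isomorphism classes of finite left non-degenerate idempotent solutions correspond bijectively to the graded groups
$\Gamma$ with $\Gamma_0$ finite, each together with an $\Aut^+(\Gamma)$-orbit of non-empty finite multisets of non-empty
cyclic words in the alphabet $\Gamma_1$.

\begin{rem}\label{recover}
    On $X(\Gamma,I,\tau,a)$ define
    \[(x,i)\cdot(y,j)=(xa_i^{-1}y,j)\qquad\text{and}\qquad\varphi_{(x,i)}(y,j)=(a_iya_j^{-1},\tau(j)).\]
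    The map $(x,i)\mapsto(xa_i^{-1},i)$ identifies $(X,\cdot)$ with the right group $\Gamma_0\times I$, its set of idempotents
    is $\Lambda$, and \eqref{rgraded} takes the form \eqref{old}. We thus recover the description in
    \cite[Theorem~3.10]{CJKVV}, now with explicit maps $\varphi_x$ and $q$, and for all solutions covered by
    Theorem~\ref{graded}. These maps $\varphi_x$ all coincide exactly when $a$ is constant. The two extreme cases were known.
    If $|I|=1$ one gets the latin solutions \cite[Theorem~3.10]{SV}, which are classified by $\Gamma_0$ and the conjugacy
    class of the automorphism induced by the single label. If $\Gamma=\mb{Z}$ one gets the solutions $r(x,y)=(\tau(y),y)$ of
    \cite[Corollary~3.17]{CJKVV}.
\end{rem}

The parameters also determine the structure semigroup $S(X,r)$, which is generated by $X$ subject to the relations
$x\circ y=\lambda_x(y)\circ\rho_y(x)$. For finite $X$ the next statement should be compared with
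\cite[Theorem~3.8]{CJKVV}. For $\Gamma=\mb{Z}$ and finite $I$, the independence of $\tau$ was observed in \cite{GM}.

\begin{cor}\label{semigroup}
    The structure semigroup of $X(\Gamma,I,\tau,a)$ is isomorphic to $\big(\bigcup_{n\ge1}\Gamma_n\big)\times I$ with the
    product $(\gamma,i)(\delta,j)=(\gamma\delta,j)$. In particular, it depends neither on $\tau$ nor on $a$.
    \begin{proof}
        By \eqref{rgraded}, the inclusion of $X=\Gamma_1\times I$ into this semigroup respects the defining relations. The
        induced homomorphism is onto, because each element of $\Gamma_n$ is a product of $n$ elements of $\Gamma_1$.
        Fix $e\in X$. For $y,z\in X$ we have $y\circ z=e\circ\lambda_e^{-1}\lambda_y(z)$, as both sides equal $v\circ q(v)$
        with $v=\lambda_y(z)$. Hence every element of $S(X,r)$ has the form $e^{n-1}\circ x$ with $n\ge1$ and $x\in X$.
        Distinct pairs $(n,x)$ give elements with distinct images, so the homomorphism is injective.
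    \end{proof}
\end{cor}

We now count the finite solutions. Let $\ell(n)$ be the number of isomorphism classes of left non-degenerate idempotent
solutions of cardinality $n$. For a graded group $\Gamma$ with $\Gamma_0$ finite and $f\in\Aut^+(\Gamma)$ put
\[Z_m(f)=\sum_{\nu\vdash m}\ \prod_{k=1}^{\len(\nu)}\fix(f^{\nu_k}).\]

\begin{thm}\label{count}
    Let $n$ be a positive integer. Then:
    \begin{enumerate}
        \item the number of left non-degenerate idempotent solutions on the set $\{1,\dotsc,n\}$ is
        \[n!\sum_{d\mid n}\gnu(d)\,d^{\,n/d-1}.\]
        \item $\ell(n)=\sum_{d\mid n}\ell_d(n)$, where
        \[\ell_d(n)=\sum_{\Gamma\in\mc{E}(d)}\frac{1}{|\Aut^+(\Gamma)|}\sum_{f\in\Aut^+(\Gamma)}Z_{n/d}(f)\]
        is the number of classes with $|\Lambda|=n/d$.
    \end{enumerate}
    \begin{proof}
        Write $n=dm$, fix $\Gamma\in\mc{E}(d)$ and let $I=\{1,\dotsc,m\}$. The group $W=\Aut^+(\Gamma)\times\Sym(I)$ acts on
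        the set $\Omega=\Sym(I)\times(\Gamma_1)^I$ by
        \[(f,\sigma)\cdot(\tau,a)=(\sigma\tau\sigma^{-1},fa\sigma^{-1}).\]
        By Theorems~\ref{graded} and~\ref{gradediso}, the isomorphism classes of solutions of cardinality $n$ correspond
        bijectively to the orbits of these actions, taken over all $d$ and $\Gamma$. Moreover, the stabiliser of $(\tau,a)$ is
        isomorphic to the automorphism group of the corresponding solution.

        A class with automorphism group $A$ contains $n!/|A|$ solutions on $\{1,\dotsc,n\}$. The sum of $1/|A|$ over the orbits
        of $W$ on $\Omega$ is $|\Omega|/|W|=d^m/|\Aut^+(\Gamma)|$. Now (1) follows from Lemma~\ref{mass}(2).

        For (2) we use Burnside's lemma. The element $(f,\sigma)$ fixes $(\tau,a)$ if and only if $\tau$ lies in the
        centraliser $C(\sigma)$ and $a_{\sigma(j)}=f(a_j)$ for all $j$. On a cycle of $\sigma$ of length $l$, such a map $a$ is
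        determined by one value, which can be any fixed point of $f^l$. So if $\sigma$ has cycle type $\nu$, then $(f,\sigma)$
        has $|C(\sigma)|\prod_k\fix(f^{\nu_k})$ fixed points. There are $m!/|C(\sigma)|$ permutations of this cycle type.
        Hence the number of orbits is the average of $Z_m(f)$ over $f\in\Aut^+(\Gamma)$.
    \end{proof}
\end{thm}

\begin{ex}
    One has $\ell_1(n)=p(n)$, while $\ell_n(n)$ is the sum of the class numbers of the groups $\Aut(G)$ with $|G|=n$.
    For prime $n$ this gives $\ell(n)=p(n)+n-1$, in agreement with \cite[Theorem~4.7]{SV}.

    Take $n=10$. The divisor $d=1$ contributes $42$. For $d=2$ there is one graded group, with two graded automorphisms, and
    it contributes $(74+0)/2=37$. For $d=5$ there are four graded groups. In each of them $\Aut^+(\Gamma)$ acts doubly
    transitively on $\Gamma_1$, so each contributes $4$. The two groups of order $10$ contribute $4$ and $5$. Hence
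    $\ell(10)=104$. For $n=12$, the divisors $1,2,3,4,6,12$ contribute $77,90,60,66,32,27$. Evaluating the formula in the
    same way gives the following values.
    \[\begin{array}{c|cccccccccccc}
        n & 1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
        \ell(n) & 1&3&5&14&11&31&21&93&64&104&66&352
    \end{array}\]
\end{ex}

For composite $n$, the growth of $\ell(n)$ is governed by a single prime divisor.

\begin{cor}\label{asymptotic}
    For composite $n$, let $s=3$ if $3\mid n$, and let $s$ be the least prime divisor of $n$ otherwise.
    As $n\to\infty$ through all composite numbers,
    \[\ell(n)\sim\begin{cases}
        \big(P(1/2)+P(1/4)\big)\,2^{\,n/2-1} & \text{if }4\mid n\text{ and }3\nmid n,\\[2pt]
        P(1/s)\,s^{\,n/s-1} & \text{otherwise.}
    \end{cases}\]
    In particular, $\limsup_{n\to\infty}\ell(n)^{1/n}=3^{1/3}$.
    \begin{proof}
        For a divisor $d\ge2$ of $n$ put $m=n/d$ and $w_d=\gnu(d)P(1/d)\,d^{\,m-1}$. The claimed asymptotic value is
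        $w_2+w_4$ in the first case and $w_s$ in the second.

        First we show that $\ell_d(n)\sim w_d$, uniformly for $2\le d\le n^{2/3}$. In this range $m\ge n^{1/3}$.
        By Lemma~\ref{mass}(2), the terms with $f=\id$ contribute to $\ell_d(n)$ the amount
        \[\frac{\gnu(d)}{d}\sum_{\nu\vdash m}d^{\len(\nu)}=\gnu(d)\,d^{\,m-1}\sum_{k\ge0}p_m(k)\,d^{-k},\]
        where $p_m(k)$ is the number of partitions of $m$ with $m-k$ parts. Subtracting $1$ from each part shows that
        $p_m(k)\le p(k)$, with equality if $k\le m/2$. So the last sum differs from $P(1/d)$ by at most
        $\sum_{k>m/2}p(k)2^{-k}$, which tends to $0$. Now let $f\ne\id$. Then $\fix(f)\le d/2$ by Lemma~\ref{mass}(3), and
        $\fix(f^l)\le d\le(d/\sqrt2)^l$ for $l\ge2$. Hence $Z_m(f)\le p(m)(d/\sqrt2)^m$. By Lemma~\ref{mass}(1), the terms with
        $f\ne\id$ contribute at most
        \[w_d\cdot d^{\,1+\log_2d}\,p(m)\,2^{-m/2}.\]
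        This is $o(w_d)$ by \eqref{estimates}, because $d\le m^2$.

        Next we discard $d=1$ and the divisors $d>n^{2/3}$. For the latter $m<n^{1/3}$, and thus
        \[\ell_d(n)\le\gnu(d)\,d^{\log_2d}\,p(m)\,d^m=\exp(O(n^{1/3}\log n))\]
        by \eqref{estimates}. Also $\ell_1(n)=p(n)=\exp(O(\sqrt n))$. On the other hand, let $n\ge16$, so that $s\le\sqrt n$.
        The function $h(x)=(\log x)/x$ is decreasing for $x\ge3$ and $h(2)=h(4)$. Hence $h(s)\ge h(\sqrt n)$ and
        $w_s\ge n^{(\sqrt n-1)/2}$. So these divisors together contribute $o(w_s)$.

        It remains to prove that $\sum w_d=o(w_s)$, where $d$ runs over the divisors with $2\le d\le n^{2/3}$ and $d\ne s$,
        and where $d=4$ is omitted if $s=2$. Suppose first that $s\le n^{1/3}$. There is an absolute constant $\varepsilon>0$
        with $h(s)-h(d)\ge\varepsilon/s^2$ for all these $d$. For $s=2$ this holds since $d\ge5$, for $s=3$ since
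        $h(d)\le h(4)$, and for $s\ge5$ since $d\ge s+1$ and $h(s)-h(s+1)\ge(\log s-1)/(s+1)^2$. Therefore
        \[w_d/w_s\le P(1/2)\,n\gnu(d)\exp(-\varepsilon n^{1/3}),\]
        and by \eqref{estimates} the sum of these ratios tends to $0$. Suppose now that $s>n^{1/3}$. For large $n$ this forces
        $n=ss'$ with a prime $s'\ge s$. The sum is then empty, or it has the single term $d=s'>s$, for which
        \[w_{s'}/w_s\le(s'/s)^{s-1}s^{\,s-s'}\le(\mathrm{e}/s)^{s'-s}\longrightarrow0.\]

        The last assertion follows because $h(3)$ is the maximum of $h$ on the positive integers, and $\ell(n)^{1/n}\to1$
        along the primes.
    \end{proof}
\end{cor}

We conclude with two examples for which the conditions of Theorem~\ref{graded} fail. The first shows that $\equiv$ need
not be a congruence of an infinite twisted Ward left quasigroup. This answers the question raised before
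\cite[Example~4.2]{SV}.

\begin{ex}\label{floor}
    On $X=\mb{Q}$ define $x*y=2(y-\lfloor x\rfloor)$. This is a left quasigroup, and
    $(x*y)*(x*z)=4z-2\lfloor2y\rfloor$ does not depend on $x$. By Lemma~\ref{ward},
    \[r(x,y)=\big(\lfloor x\rfloor+y/2,\ y-2\lfloor y/2\rfloor\big)\]
    is a left non-degenerate idempotent solution. We have $q(0)=q(1)=0$, whereas $q(\lambda_0(0))=0$ and
    $q(\lambda_0(1))=q(1/2)=1$. So $\equiv$ is not compatible with left division. In the reduced datum, $G$ is infinite
    cyclic and $\theta$ is multiplication by $2$.
\end{ex}

The second example shows that the semigroup description of \cite{CJKVV} does not extend to all infinite solutions.

\begin{ex}\label{failure}
    Let $G$ be the additive group of the polynomial ring $\mb{Z}[T]$, let $\theta$ be multiplication by $T$, and let
    $I=\mb{Z}[T]$. Define $b_j\in\mb{Z}$ and $\pi(j)\in I$ by $j=b_j+T\pi(j)$. Then \eqref{transversal} holds, so every map
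    $c\colon I\to G$ gives a datum. By \eqref{q},
    \[\Lambda=\{(c_j+b_j,\pi(j)):j\in I\}.\]
    The fibres of $\pi$ are infinite and $G$ is countable. Hence, for a suitable choice of $c$, the set $\Lambda$ is any
    prescribed subset of $X=G\times I$ that meets each $G\times\{k\}$.

    Choose $c$ so that $X\setminus\Lambda$ is a single point. In a right group with infinitely many idempotents, the number of
    non-idempotent elements is zero or infinite. So $X$ carries no left cancellative simple semigroup structure with
    $\Lambda$ as its set of idempotents. Since the map $q$ in \eqref{old} necessarily has the same image as the second
    coordinate of $r$, namely $\Lambda$, the conclusion of \cite[Theorem~3.10]{CJKVV} fails for this countable solution.

    Choosing instead $c$ with $\Lambda=X$, we obtain a solution that is not of the form $r(x,y)=(\varphi(y),y)$, because
    $L_{(g,i)}$ depends on $g$. Thus finiteness is needed in \cite[Corollary~3.17]{CJKVV} as well.
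\end{ex}

\end{document}
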